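\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cdq}{\cd_{\Q}}
\newcommand{\bt}{b^{(2)}}

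\begin{document}

\title[The Scott--Stallings bound in every dimension]{Relation spaces and the Scott--Stallings bound in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E05, 20E36, 20F65, 20J05}
\keywords{Scott conjecture; Stallings equalizer conjecture; periodic subgroups; $L^2$-Betti numbers; inert subgroups.}

\begin{abstract}
Scott's conjecture, proved by Bestvina and Handel, bounds by $n$ the rank of the fixed subgroup of an automorphism of $F_n$. Stallings expected the same bound for the equalizer of two monomorphisms, and Lei and Zhang showed that it fails. We prove a form of the bound that holds for all families of monomorphisms and in every dimension. If $G$ has rational cohomological dimension at most $d$ and $S$ is any set of monomorphisms $A\to G$, then the elements of $A$ with finitely many images under $S$ form a subgroup whose $d$-th $L^2$-Betti number is at most that of $A$. In particular, $\bt_d(\Per\varphi)\le\bt_d(G)$ for every injective endomorphism $\varphi$ of $G$. For $d=1$ this gives a short proof of the theorems of Bestvina--Handel and Dicks--Ventura, without train tracks or $\mathbb R$-trees. We also prove that Stallings's bound holds for every irreducible family of homomorphisms that contains a monomorphism.
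\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ and $G$ be groups, and let $S$ be a nonempty set of homomorphisms $A\to G$. For $a\in A$, put $S(a)=\{\varphi(a):\varphi\in S\}$. We consider the two subgroups
\[
 \Eq(S)=\{a\in A:|S(a)|=1\}\ \le\ \Fin(S)=\{a\in A:|S(a)|<\infty\}.
\]
The first is the \emph{equalizer} of $S$. For a pair of maps between free groups, Stallings \cite{Sta87} put forward the following bound.

\begin{conj}[Stallings]\label{conj:Stallings}
If $F$ is free and $g,h:F_n\to F$ are monomorphisms, then $\rk\Eq(g,h)\le n$.
\end{conj}

Such an equalizer is finitely generated, by Goldstein and Turner \cite{GT86}. Logan \cite{Log22} established the bound for $n=2$, and under inertness assumptions on the images. Recently Lei and Zhang \cite{LZ26} refuted it for all $n\ge3$, with examples of rank at least $2n-2$.

The model for Conjecture~\ref{conj:Stallings} is Scott's conjecture that $\rk\Fix(\varphi)\le n$ for every automorphism $\varphi$ of $F_n$. Bestvina and Handel \cite{BH92} proved it with train tracks, and other proofs use actions on $\mathbb R$-trees; see \cite{GLL98}. Imrich and Turner \cite{IT89} extended it to endomorphisms. Dicks and Ventura \cite{DV96} showed that the subgroup fixed by a family of injective endomorphisms is \emph{inert}: its intersection with any subgroup $B$ has rank at most $\rk B$. Antol\'in and Jaikin-Zapirain \cite{AJ22} related inertia to $L^2$-homology through the notion of $L^2$-independence. They used it to remove the injectivity assumption from the Dicks--Ventura theorem. Jaikin-Zapirain \cite{Jai24} then proved that inertia and $L^2$-independence are equivalent for finitely generated subgroups of free groups.

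Outside free groups, there are analogous bounds for free products \cite{CT94} and surface groups \cite{JWZ11}. But the rank bound already fails in direct products of free and surface groups \cite{ZVW15}, and fixed subgroups need not be finitely generated; see \cite{LMZ24}. So Scott's bound, taken literally, extends neither to two maps nor to general groups.

We prove a statement that extends it in both directions. The equalizer is replaced by $\Fin(S)$, and the number $\rk F_n-1=\bt_1(F_n)$ is replaced by the top-dimensional $L^2$-Betti number. Throughout, $d\ge1$ is a fixed integer and $\cdq$ denotes rational cohomological dimension.

\begin{thm}\label{thm:main}
Let $G$ be a group with $\cdq G\le d$, and let $S$ be a nonempty set of monomorphisms $A\to G$. Put $P=\Fin(S)$. Then
\[
 \bt_d(P)\le\bt_d(A).
\]
More precisely, every subgroup $B\le A$ satisfies
\[
 \sum_{BxP\in B\backslash A/P}\bt_d(B\cap xPx^{-1})\le\bt_d(B).
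\]
\end{thm}

The groups need not be finitely generated, and no curvature or approximation property is assumed. For a set $S$ of injective endomorphisms of $G$, the \emph{periodic subgroup} $\Per(S)$ consists of the elements with finite orbit under the monoid generated by $S$.

\begin{cor}\label{cor:Scott}
Let $G$ be a group with $\cdq G\le d$.
\begin{enumerate}
\item For every set $S$ of injective endomorphisms of $G$,
\[
 \bt_d(\Per(S))\le\bt_d(G).
\]
\item Let $\varphi$ be an injective endomorphism, let $g_1,\dots,g_m\in G$, and put $\varphi_k(x)=g_k\varphi(x)g_k^{-1}$. Suppose that for $k\ne l$ and $N\ge1$, no inner automorphism conjugates $\varphi_k^N$ to $\varphi_l^N$. Then
\[
 \sum_{k=1}^m\bt_d(\Per(\varphi_k))\le\bt_d(G).
\]
\end{enumerate}
\end{cor}

For example, if $G$ has an aspherical presentation with $m$ relators, then $\bt_2(G)\le m$. Hence every nontrivial periodic subgroup with a finite classifying space has Euler characteristic at most $m$.

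Our method also bounds the equalizer itself in two situations. Call a nonempty set $V\subseteq\Hom(A,G)$ \emph{irreducible} if it is not a finite union of proper subsets of the form
\[
 V_{a,c}=\{\varphi\in V:\varphi(a)=c\},\qquad a\in A,\ c\in G.
\]
This includes the irreducible algebraic sets of algebraic geometry over $G$. A set of two maps is never irreducible.

\begin{thm}\label{thm:irreducible}
Let $G$ be a sofic group with $\cdq G\le d$. Let $V\subseteq\Hom(A,G)$ be irreducible and contain at least one monomorphism. Then $\bt_d(\Eq(V))\le\bt_d(A)$. In particular, if $A=F_n$ and $G$ is free, then $\rk\Eq(V)\le n$.
\end{thm}

\begin{thm}\label{thm:pairs}
Let $G$ be any group, and let $g,h:F_n\to G$ be monomorphisms. If $g(F_n)$ is $L^2$-independent in $G$ \textup{(}Definition~\ref{def:independent} with $d=1$\textup{)}, then $\rk\Eq(g,h)\le n$.
\end{thm}

\begin{rem}
For automorphisms of free groups, Corollary~\ref{cor:Scott} is contained in \cite{BH92,DV96}; what is new there is the proof. For free $G$, Theorem~\ref{thm:pairs} is the inert case studied by Logan \cite{Log22}, in view of \cite{Jai24}. Infinite families of maps to free or hyperbolic groups are usually analysed through limiting $\mathbb R$-trees \cite{RS94,GL95}, and that theory bears on the free case of Theorems~\ref{thm:main} and~\ref{thm:irreducible}. The algebraic closures described by Ould Houcine and Vallino \cite{OV16} are closely related to the subgroups $\Fin(S)$. For general groups no such trees are available, and we know of no earlier bound of this kind.
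\end{rem}

\medskip
\noindent\textbf{Sketch of our proofs.} Take $d=1$ and an automorphism $\varphi$ of $F_n$, and put $P=\Per(\varphi)$. Suppose that $w_1,\dots,w_r$ belong to a basis of $P$, with $r>n$. A dimension count gives a nontrivial relation
\[
 u_1\otimes(w_1-1)+\dots+u_r\otimes(w_r-1)=0,\qquad u_i\in\ell^2(F_n),
\]
in the augmentation ideal tensored with $\ell^2(F_n)$. After a left translation, some $u_i$ is nonzero on $P$. Now apply $\varphi^{N!}$. For large $N$ the $w_i$ are fixed, while every point outside $P$ escapes to infinity. The relations form a weakly closed space, so the restrictions of the $u_i$ to $P$ also form a relation. This is impossible, because $F_n$ is one-dimensional and the $w_i$ are part of a basis of $P$. In general we replace the elements $w_i-1$ by $(d-1)$-cycles, and the sequence $\varphi^{N!}$ by an ultrafilter on $S$.

\medskip
\noindent\textbf{Organization of the paper.}
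Section~\ref{s:2} defines relation spaces and gives a criterion for independence. Theorem~\ref{thm:main} is proved in Section~\ref{s:3}. Section~\ref{s:4} deduces Corollary~\ref{cor:Scott} and the classical theorems, and proves Theorem~\ref{thm:pairs}. In Section~\ref{s:5} we show that a sofic group with $\cdq G\le d$ is independent in its ultrapowers, which gives Theorem~\ref{thm:irreducible}. Section~\ref{s:6} shows that the main theorem is sharp in several senses and asks a question.

\section{Relation spaces and independent subgroups}\label{s:2}

We begin with the homological notation. A tensor product over a group $G$ is taken over $\Q G$.

\subsection{Cycle modules}

\begin{defin}[Cycle module]
For a nonempty set $Y$, let $C_k(Y)$ be the $\Q$-vector space with basis $Y^{k+1}$, with the usual simplicial boundary $\partial$. Put
\[
 Z(Y)=\partial C_d(Y)\subseteq C_{d-1}(Y).
\]
A map of sets $f:Y\to Y'$ induces a chain map and a map $Z(Y)\to Z(Y')$, both again denoted by $f$.
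\end{defin}

If $G$ acts freely on $Y$ from the left, then $C_*(Y)$ is a free resolution of $\Q$ over $\Q G$. Hence $C_{d+1}(Y)\to C_d(Y)\to Z(Y)\to0$ is exact, and for every right $\Q G$-module $M$,
\begin{equation}\label{eq:homology}
 H_d(G;M)=\ker\bigl(M\otimes_GZ(Y)\longrightarrow M\otimes_GC_{d-1}(Y)\bigr).
\end{equation}
The module $Z(G)$ is projective if and only if $\cdq G\le d$, and this condition passes to subgroups \cite[Chapter VIII]{Bro82}. For $d=1$, $Z(G)$ is the augmentation ideal. The notation $Z(G)$ never means the centre.

\begin{rem}\label{rem:L2}
We use the following facts from \cite[Chapter 6]{Luc02}. The group von Neumann algebra $\cN(G)$ embeds in $\ell^2(G)$ as a $\Q G$-bimodule. Every $\cN(G)$-module has a dimension in $[0,\infty]$, which is additive on exact sequences, and
\[
 \bt_d(G)=\dim_{\cN(G)}H_d(G;\cN(G)).
\]
If $H\le G$, then $\dim_{\cN(G)}H_d(H;\cN(G))=\bt_d(H)$. A free group of rank $r$, with $1\le r\le\infty$, has $\bt_1=r-1$.
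\end{rem}

\subsection{Relation spaces}

For $H\le K$, we regard $\ell^2(H)$ as a subspace of $\ell^2(K)$. We write $E_H$ for the orthogonal projection onto it, that is, restriction of functions to $H$. It commutes with left and right translation by $H$. Maps are applied to tuples coordinatewise.

\begin{defin}[Relation space]
For $z=(z_1,\dots,z_r)\in Z(K)^r$, put
\[
 R_K(z)=\Bigl\{u\in\ell^2(K)^r:\ \sum_iu_i\otimes z_i=0\ \text{ in }\ell^2(K)\otimes_KZ(K)\Bigr\}.
\]
\end{defin}

This subspace is invariant under left translation by $K$. A monomorphism $\varphi:A\to K$ induces an isometric embedding $\ell^2(A)\to\ell^2(K)$, $\delta_a\mapsto\delta_{\varphi(a)}$. By functoriality of the tensor product,
\begin{equation}\label{eq:functorial}
 \varphi(R_A(z))\subseteq R_K(\varphi(z))\qquad\text{for }z\in Z(A)^r.
\end{equation}

\begin{lem}\label{lem:projective}
Let $L\le K$, let $Z$ be a projective left $\Q L$-module, and let $z_i\in Z$ and $u_i\in\ell^2(K)$ for $1\le i\le r$. The following are equivalent:
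\begin{enumerate}
\item $\sum_iu_i\otimes z_i=0$ in $\ell^2(K)\otimes_LZ$;
\item $\sum_iu_if(z_i)=0$ for every $f\in\Hom_{\Q L}(Z,\Q L)$;
\item $\sum_iE_L(au_i)\otimes z_i=0$ in $\ell^2(L)\otimes_LZ$ for every $a\in K$.
\end{enumerate}
In particular, if $\cdq K\le d$, then every relation space $R_K(z)$ is closed.
\end{lem}

\begin{proof}
Clearly (1) implies (2). For the converse, write $Z$ as a direct summand of a free module and let $f$ run over the coordinate functions.

By this equivalence for the group $L$ itself, (3) says that
\[
 E_L\Bigl(a\sum_iu_if(z_i)\Bigr)=0
\]
for all $a$ and $f$. A function on $K$ is zero exactly when all its left translates vanish on $L$. So (3) is equivalent to (2).

For the last assertion take $L=K$ and $Z=Z(K)$. By (2), $R_K(z)$ is an intersection of kernels of bounded operators.
\end{proof}

The next lemma is the point where $d$ must be the top dimension. Gaboriau and No\^us \cite{GN19} use a similar observation to pass the vanishing of top-dimensional $L^2$-Betti numbers to subgroups.

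\begin{lem}\label{lem:top}
Let $H\le K$ with $\cdq K\le d$, and let $z\in Z(H)^r$. Then
\[
 R_K(z)\cap\ell^2(H)^r=R_H(z).
\]
\end{lem}

\begin{proof}
It suffices to show that both maps in
\[
 \ell^2(H)\otimes_HZ(H)\longrightarrow\ell^2(H)\otimes_HZ(K)\longrightarrow\ell^2(K)\otimes_KZ(K)
\]
are injective. Choose representatives $t$ for the cosets $Ht$, including $t=1$. The map $K\to H$, $ht\mapsto h$, is $H$-equivariant and is the identity on $H$. It induces a $\Q H$-linear retraction $Z(K)\to Z(H)$, so the first map is injective.

The multiplication map
\[
 \ell^2(H)\otimes_H\Q K=\bigoplus_t\ell^2(H)\otimes t\longrightarrow\ell^2(K)
\]
is injective, since distinct summands have images with disjoint supports. Tensoring it over $K$ with the projective module $Z(K)$ gives the second map.
\end{proof}

\subsection{Independent subgroups}

\begin{defin}[Independent subgroup]\label{def:independent}
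A subgroup $H\le K$ is \emph{independent in $K$} if the natural map
\[
 \ell^2(K)\otimes_HZ(H)\longrightarrow\ell^2(K)\otimes_KZ(K)
\]
is injective.
\end{defin}

For $d=1$ and $H$ free, this is the $L^2$-independence of \cite{AJ22}. That notion is phrased with the algebra $\mathcal U(K)$ of affiliated operators. The two versions agree because $Z(H)$ is projective, $\cN(K)\subseteq\ell^2(K)\subseteq\mathcal U(K)$, and $\mathcal U(K)$ is an Ore localization of $\cN(K)$.

\begin{lem}\label{lem:criterion}
Let $H\le K$. Each of the following conditions implies that $H$ is independent in $K$:
\begin{enumerate}
\item $\cdq H\le d$, and $E_HR_K(z)\subseteq R_H(z)$ for all $r$ and all $z\in Z(H)^r$;
\item $\cdq K\le d$, and $E_HR_K(z)\subseteq R_K(z)$ for all $r$ and all $z\in Z(H)^r$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:top}, (2) implies (1). Assume (1). An element of the kernel in Definition~\ref{def:independent} has the form $\sum_iu_i\otimes z_i$, with $z\in Z(H)^r$ and $u\in R_K(z)$. For every $a\in K$ we have $au\in R_K(z)$, and hence $E_H(au)\in R_H(z)$. By Lemma~\ref{lem:projective}, the element is zero.
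\end{proof}

For $d=1$, the passage from independence to inertia is due to Antol\'in and Jaikin-Zapirain \cite[Proposition 5.2]{AJ22}. We need it in general degree.

\begin{lem}\label{lem:inert}
Let $H$ be independent in $K$, with $\cdq H\le d$. Then every subgroup $B\le K$ satisfies
\[
 \sum_{BxH\in B\backslash K/H}\bt_d(B\cap xHx^{-1})\le\bt_d(B).
\]
In particular, $\bt_d(H)\le\bt_d(K)$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_m$ lie in distinct double cosets, and put
\[
 B_k=B\cap x_kHx_k^{-1},\qquad H_k=x_k^{-1}B_kx_k\le H,\qquad Y_k=B_kx_k=x_kH_k.
\]
Then $Z(Y_k)=x_kZ(H_k)$ is a projective $\Q B_k$-module. For a right $\Q B$-module $M$, the inclusions $Y_k\subseteq K$ induce
\[
 \theta_M:\bigoplus_{k=1}^mM\otimes_{B_k}Z(Y_k)\longrightarrow M\otimes_BZ(K).
\]

We claim that $\theta_{\ell^2(B)}$ is injective. Suppose that it kills $\sum_{k,i}u_{ki}\otimes x_kz_{ki}$, where $u_{ki}\in\ell^2(B)$ and $z_{ki}\in Z(H_k)$. Then
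\begin{equation}\label{eq:inH}
 \sum_{k,i}u_{ki}x_k\otimes z_{ki}=0
\end{equation}
in $\ell^2(K)\otimes_KZ(K)$. By independence, \eqref{eq:inH} also holds in $\ell^2(K)\otimes_HZ(H)$.

Fix $k$ and $b\in B$, and apply to \eqref{eq:inH} the right $H$-linear map $v\mapsto E_H(x_k^{-1}bv)$. For $l\ne k$ the set $x_k^{-1}Bx_l$ is disjoint from $H$, so the terms with index $l$ vanish. What remains is
\[
 \sum_ix_k^{-1}E_{B_k}(bu_{ki})x_k\otimes z_{ki}=0\quad\text{in }\ell^2(H)\otimes_HZ(H).
\]
The coefficients lie in $\ell^2(H_k)$. By Lemma~\ref{lem:top}, the same equality holds in $\ell^2(H_k)\otimes_{H_k}Z(H_k)$. Transporting it by $x_k$, we get
\[
 \sum_iE_{B_k}(bu_{ki})\otimes x_kz_{ki}=0\quad\text{in }\ell^2(B_k)\otimes_{B_k}Z(Y_k).
\]
This holds for all $b\in B$. So $\sum_iu_{ki}\otimes x_kz_{ki}=0$ by Lemma~\ref{lem:projective}, which proves the claim.

Since the $Z(Y_k)$ are projective, the source of $\theta_{\cN(B)}$ embeds in the source of $\theta_{\ell^2(B)}$. Hence $\theta_{\cN(B)}$ is injective too. By \eqref{eq:homology}, it restricts to an embedding of $\cN(B)$-modules
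\[
 \bigoplus_{k=1}^mH_d(B_k;\cN(B))\longrightarrow H_d(B;\cN(B)).
\]
Taking dimensions gives $\sum_k\bt_d(B_k)\le\bt_d(B)$, and the lemma follows. The last assertion is the case $B=K$.
\end{proof}

\section{Weak limits of monomorphisms}\label{s:3}

In this section $\cdq G\le d$, and $S$ is a nonempty set of monomorphisms $A\to G$. Since $A$ embeds in $G$, we also have $\cdq A\le d$.

\begin{cons}\label{cons:omega}
Let $\omega$ be an ultrafilter on $S$. Let $P_\omega$ be the set of those $a\in A$ for which $\varphi(a)$ takes a single value for $\omega$-almost all $\varphi$. Denote this value by $\iota(a)$. Then $P_\omega$ is a subgroup of $A$, and $\iota:P_\omega\to G$ is a monomorphism.
\end{cons}

\begin{lem}\label{lem:intersection}
We have $\Fin(S)=\bigcap_\omega P_\omega$, where $\omega$ runs over all ultrafilters on $S$.
\end{lem}

\begin{proof}
Consider the fibres of the map $S\to G$, $\varphi\mapsto\varphi(a)$. If there are finitely many, every ultrafilter contains one of them. If there are infinitely many, their complements have the finite intersection property, so some ultrafilter contains none of them.
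\end{proof}

The weak convergence in the next proof is a standard mixing phenomenon. The point is to apply it to a relation space.

\begin{lem}\label{lem:weak}
If $z\in Z(P_\omega)^r$, then $E_{P_\omega}R_A(z)\subseteq R_A(z)$.
\end{lem}

\begin{proof}
We first show that, for every $u\in\ell^2(A)$,
\begin{equation}\label{eq:weak}
 \lim_{\varphi\to\omega}\varphi(u)=\iota(E_{P_\omega}u)\qquad\text{weakly in }\ell^2(G).
\end{equation}
All the operators involved have norm at most one, so it suffices to take $u=\delta_a$ and to pair both sides with $\delta_c$, for $c\in G$. The limit of $\langle\delta_{\varphi(a)},\delta_c\rangle$ equals $1$ if $a\in P_\omega$ and $\iota(a)=c$, and equals $0$ otherwise. This proves \eqref{eq:weak}.

Now let $u\in R_A(z)$. The cycles $z_i$ involve only finitely many elements of $P_\omega$, so $\varphi(z)=\iota(z)$ for $\omega$-almost all $\varphi$. For these $\varphi$, \eqref{eq:functorial} gives
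\[
 \varphi(u)\in R_G(\iota(z)).
\]
This subspace does not depend on $\varphi$. It is closed by Lemma~\ref{lem:projective}, hence weakly closed. So \eqref{eq:weak} gives
\[
 \iota(E_{P_\omega}u)\in R_G(\iota(z)).
\]
Both the coefficients and the cycles are now supported on $\iota(P_\omega)$. By Lemma~\ref{lem:top}, this vector lies in $R_{\iota(P_\omega)}(\iota(z))$. Applying $\iota^{-1}$, we obtain
\[
 E_{P_\omega}u\in R_{P_\omega}(z)\subseteq R_A(z).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:Fin}
The subgroup $\Fin(S)$ is independent in $A$.
\end{prop}

\begin{proof}
Put $P=\Fin(S)$, and let $z\in Z(P)^r$. By Lemma~\ref{lem:weak}, every projection $E_{P_\omega}$ preserves $R_A(z)$, and so does every finite product of them. These products are the restrictions to the finite intersections of the groups $P_\omega$. By Lemma~\ref{lem:intersection}, they form a net converging strongly to $E_P$. Since $R_A(z)$ is closed, $E_P$ preserves it. Now apply Lemma~\ref{lem:criterion}(2).
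\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:Fin} with Lemma~\ref{lem:inert}.
\end{proof}

\section{Fixed subgroups and equalizers of pairs}\label{s:4}

\begin{proof}[Proof of Corollary~\ref{cor:Scott}]
Part (1) is Theorem~\ref{thm:main} for $A=G$ and the monoid generated by $S$.

For part (2) we use the standard device of adjoining free letters. Let $K=G*F(s_1,\dots,s_m)$, so that $\cdq K\le d$. Define an endomorphism $\psi$ of $K$ by
\[
 \psi|_G=\varphi,\qquad\psi(s_k)=g_k^{-1}s_k.
\]
It is injective, being $\varphi*\id$ followed by an automorphism. Put $P=\Per(\psi)$ and
\[
 g_{k,N}=g_k\varphi(g_k)\cdots\varphi^{N-1}(g_k).
\]
For $x\in G$, induction on $N$ gives
\[
 \varphi_k^N(x)=g_{k,N}\varphi^N(x)g_{k,N}^{-1},\qquad
 \psi^N(s_k^{-1}xs_l)=s_k^{-1}g_{k,N}\varphi^N(x)g_{l,N}^{-1}s_l.
\]
Taking $k=l$ shows that $G\cap s_kPs_k^{-1}=\Per(\varphi_k)$.

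Suppose that $s_l\in Gs_kP$. Then $s_k^{-1}xs_l\in P$ for some $x\in G$, so $g_{k,N}\varphi^N(x)=xg_{l,N}$ for some $N\ge1$. It follows that
\[
 \varphi_k^N(xyx^{-1})=x\varphi_l^N(y)x^{-1}\qquad\text{for all }y\in G.
\]
By hypothesis, this forces $k=l$. Thus the double cosets $Gs_kP$ are distinct. Apply Theorem~\ref{thm:main} to the powers of $\psi$, with $B=G$.
\end{proof}

To pass from periodic to fixed subgroups in a free group, we use the theorem of Dyer and Scott \cite{DS75}: the subgroup fixed by a finite group of automorphisms of a free group of finite rank is a free factor. We then recover the classical results.

\begin{prop}[Bestvina--Handel, Dicks--Ventura]\label{prop:classical}
Let $S$ be a set of injective endomorphisms of $F_n$. Then $\rk(B\cap\Fix(S))\le\rk B$ for every $B\le F_n$. In particular, $\rk\Fix(S)\le n$.
\end{prop}

\begin{proof}
Put $P=\Per(S)$. By Theorem~\ref{thm:main} with $d=1$ and Remark~\ref{rem:L2}, we have $\rk(B\cap P)\le\rk B$ for every $B$. In particular, $P$ is finitely generated.

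The orbits of a finite generating set of $P$ form a finite generating set. Each member of $S$ maps this set injectively into itself, and so permutes it. Therefore $S$ generates a finite group of automorphisms of $P$, and $\Fix(S)$ is a free factor of $P$. By the Kurosh subgroup theorem, $B\cap\Fix(S)$ is a free factor of $B\cap P$.
\end{proof}

We turn to a pair of monomorphisms $g,h:A\to G$. The partial map
\[
 \psi=g^{-1}h:h^{-1}(g(A))\longrightarrow A
\]
is an injective homomorphism. Let $\Per(g,h)$ be the set of $a\in A$ such that $\psi^N(a)$ is defined and equal to $a$ for some $N\ge1$. This is a subgroup of $A$. The map $\psi$ restricts to an automorphism of it, with fixed subgroup $\Eq(g,h)$.

\begin{prop}\label{prop:pairs}
Let $\cdq A\le d$, let $G$ be any group, and let $g,h:A\to G$ be monomorphisms. If $g(A)$ is independent in $G$, then $\Per(g,h)$ is independent in $A$.
\end{prop}

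\begin{proof}
Put $P=\Per(g,h)$, and consider the contraction
\[
 T=g^{-1}\circ E_{g(A)}\circ h:\ell^2(A)\longrightarrow\ell^2(A).
\]
It sends $\delta_a$ to $\delta_{\psi(a)}$ if $\psi(a)$ is defined, and to $0$ otherwise. If $a\notin P$, then the iterates $\psi^N(a)$ are either eventually undefined or pairwise distinct, because $\psi$ is injective. Hence $T^{N!}\to E_P$ in the weak operator topology.

Let $z\in Z(P)^r$ and $u\in R_A(z)$. We have $h(z)=g(\psi(z))$, so \eqref{eq:functorial} gives
\[
 \sum_ih(u_i)\otimes g(\psi(z_i))=0\quad\text{in }\ell^2(G)\otimes_GZ(G).
\]
By independence, this equality holds in $\ell^2(G)\otimes_{g(A)}Z(g(A))$. Applying $E_{g(A)}$ to the first factor, and then $g^{-1}$, we obtain $Tu\in R_A(\psi(z))$.

Since $\psi(z)\in Z(P)^r$, we may iterate. For large $N$ we have $\psi^{N!}(z)=z$, so $T^{N!}u\in R_A(z)$. The space $R_A(z)$ is weakly closed, and therefore $E_Pu\in R_A(z)$. Apply Lemma~\ref{lem:criterion}(2).
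\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
By Proposition~\ref{prop:pairs} and Lemma~\ref{lem:inert}, the group $\Per(g,h)$ has rank at most $n$. The automorphism $\psi$ is periodic on each of its generators, so it has finite order. By the Dyer--Scott theorem, $\Eq(g,h)$ is a free factor of $\Per(g,h)$.
\end{proof}

\section{Non-injective homomorphisms}\label{s:5}

A non-injective homomorphism need not induce a map on square-summable functions, so \eqref{eq:functorial} is no longer available. For sofic groups, an approximate version of it suffices.

Let $\omega$ be an ultrafilter on a set $J$. Let $G^*=G^J/\omega$ be the ultrapower, which contains $G$ as the subgroup of constant families.

\begin{thm}\label{thm:ultrapower}
If $G$ is sofic and $\cdq G\le d$, then $G$ is independent in $G^*$. Consequently, every subgroup $B\le G^*$ satisfies
\[
 \sum_{BxG\in B\backslash G^*/G}\bt_d(B\cap xGx^{-1})\le\bt_d(B).
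\]
\end{thm}

Soficity enters only through the following theorem of Elek and Szab\'o \cite{ES05}. Let $G$ be sofic, and let $M$ be a finite matrix over $\Z G$ with $s$ rows. Let $p_X$, for Borel sets $X$, be the spectral projections of right multiplication by $MM^*$ on $\ell^2(G)^s$. Put $\mu(X)=\sum_{i=1}^s\|p_Xe_i\|^2$, where the $e_i$ are the standard basis vectors. Then
\begin{equation}\label{eq:det}
 \int_{(0,\infty)}\log\lambda\,d\mu(\lambda)\ge0.
\end{equation}

For each $x\in G^*$ fix a representative $(x_j)_{j\in J}$, chosen constant if $x\in G$. For a finitely supported vector, matrix or chain $w$ over $G^*$, let $w_j$ be the object over $G$ obtained by replacing each $x$ by $x_j$. A word in elements of $G^*$ is trivial if and only if its $j$-th coordinate is trivial for $\omega$-almost all $j$. Thus any one identity between finitely supported objects, formed with sums, products, adjoints, boundaries and inner products, holds for almost all $j$.

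For a matrix $M$, write $\ker M$ for the space of square-summable row vectors $w$ with $wM=0$. The next lemma adapts the proof of L\"uck's approximation theorem \cite{Luc94}.

\begin{lem}\label{lem:approx}
Let $G$ be sofic, let $M$ be a finite matrix over $\Z G^*$ with $s$ rows, and let $w\in\ell^2(G^*)^s$ be finitely supported. Then
\[
 \lim_{j\to\omega}\dist(w_j,\ker M_j)=\dist(w,\ker M).
\]
\end{lem}

\begin{proof}
The operators $MM^*$ and $M_jM_j^*$ have kernels $\ker M$ and $\ker M_j$. Their norms are bounded by a constant $b\ge2$ that depends only on the coefficients of $M$. Let $\nu$ and $\nu_j$ be the spectral measures on $[0,b]$ of the vectors $w$ and $w_j$ for these operators. Each moment of $\nu_j$ equals the corresponding moment of $\nu$ for almost all $j$. So $\nu_j\to\nu$ weakly along $\omega$, and the total masses agree for almost all $j$. The squared distances in the statement are $\nu_j((0,b])$ and $\nu((0,b])$. It therefore suffices to prove that $\nu_j(\{0\})\to\nu(\{0\})$.

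Let $\mu_j$ be the measure in \eqref{eq:det} for the matrix $M_j$. It has total mass $s$. For $0<\varepsilon<1$, inequality \eqref{eq:det} gives
\[
 \mu_j((0,\varepsilon])\le\frac{s\log b}{|\log\varepsilon|}.
\]
The spectral projections commute with left translations, so $\|p_Xw_j\|\le\|w\|_1\,\mu_j(X)^{1/2}$. Hence $\nu_j((0,\varepsilon])\le C/|\log\varepsilon|$, where $C$ is independent of $j$ and $\varepsilon$. Weak convergence now yields
\[
 \nu(\{0\})\ \ge\ \lim_\omega\nu_j(\{0\})\ \ge\ \lim_\omega\nu_j([0,\varepsilon))-\frac{C}{|\log\varepsilon|}\ \ge\ \nu(\{0\})-\frac{C}{|\log\varepsilon|}.
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ultrapower}]
Let $z\in Z(G)^r$ and $u\in R_{G^*}(z)$. By Lemmas~\ref{lem:criterion}(1) and~\ref{lem:inert}, it suffices to show that $E_Gu\in R_G(z)$.

After multiplying $z$ by a positive integer, we may write $z_i=\partial y_i$, where $y_i\in C_d(G)$ has integer coefficients. By right exactness of the tensor product, there are $(d+1)$-simplices $c_1,\dots,c_q$ of $G^*$ and vectors $v_l\in\ell^2(G^*)$ with
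\[
 \sum_iu_i\otimes y_i+\sum_lv_l\otimes\partial c_l=0\quad\text{in }\ell^2(G^*)\otimes_{G^*}C_d(G^*).
\]
The module $C_d(G^*)$ is free on the simplices with first vertex $1$. Let $\sigma_1,\dots,\sigma_t$ be the basis elements needed to express the chains $y_i$ and $\partial c_l$, and write
\begin{equation}\label{eq:matrix}
 y_i=\sum_kM_{i,k}\sigma_k,\qquad\partial c_l=\sum_kM_{r+l,k}\sigma_k.
\end{equation}
Then $M$ is a matrix over $\Z G^*$, and $w=(u,v)$ lies in $\ker M$.

For almost all $j$, the identities \eqref{eq:matrix} hold in $C_d(G)$ after passing to $j$-th coordinates, and the $y_i$ are unchanged. For these $j$, the first $r$ entries of any vector in $\ker M_j$ form an element of $R_G(z)$.

Let $\eta>0$, and choose a finitely supported $w'=(u',v')$ with $\|w-w'\|\le\eta$. By Lemma~\ref{lem:approx},
\[
 \lim_\omega\dist(u'_j,R_G(z))\le\lim_\omega\dist(w'_j,\ker M_j)\le\eta.
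\]
As in \eqref{eq:weak}, the vectors $u'_j$ converge weakly to $E_Gu'$. The distance to a closed subspace is weakly lower semicontinuous, so $\dist(E_Gu',R_G(z))\le\eta$. Hence $\dist(E_Gu,R_G(z))\le2\eta$. Since $\eta$ is arbitrary and $R_G(z)$ is closed, $E_Gu\in R_G(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
By irreducibility, the complements of the proper subsets $V_{a,c}$ have the finite intersection property. Choose an ultrafilter $\omega$ on $V$ containing all these complements, and define
\[
 \Phi:A\longrightarrow G^*=G^V/\omega,\qquad\Phi(a)=(\varphi(a))_{\varphi\in V}.
\]
For $c\in G$, we have $\Phi(a)=c$ if and only if $V_{a,c}=V$. Since $V$ contains a monomorphism, the case $c=1$ shows that $\Phi$ is injective. The general case shows that $\Phi(A)\cap G=\Phi(\Eq(V))$. Apply Theorem~\ref{thm:ultrapower} with $B=\Phi(A)$. The last assertion follows from Remark~\ref{rem:L2}, since free groups are residually finite and hence sofic.
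\end{proof}

The same theorem applies to an arbitrary endomorphism $\varphi$. Here $\Per(\varphi)$ denotes the set of elements fixed by some positive power of $\varphi$.

\begin{prop}\label{prop:endomorphism}
Let $G$ be sofic with $\cdq G\le d$, and let $\varphi$ be any endomorphism of $G$. Then
\[
 \bt_d(\Per(\varphi))\le\bt_d\Bigl(G\Big/\bigcup_N\ker\varphi^N\Bigr).
\]
\end{prop}

\begin{proof}
Take a nonprincipal ultrafilter on the positive integers, and put $\Phi(a)=(\varphi^{N!}(a))_N\in G^*$. The kernel of $\Phi$ is $\bigcup_N\ker\varphi^N$. If $a$ is periodic, then $\Phi(a)=a$. Conversely, if $\Phi(a)=c\in G$, then $\varphi^{N!}(a)=c$ for two different values of $N$, so $c$ is periodic. Thus $\Phi(G)\cap G=\Per(\varphi)$, and Theorem~\ref{thm:ultrapower} applies.
\end{proof}

For $G=F_n$ and $d=1$, the right side is at most $n-1$, because the quotient has $n$ generators. Together with the Dyer--Scott theorem, this recovers the bound of Imrich and Turner \cite{IT89}.

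\section{Sharpness and a possible extension}\label{s:6}

We test Theorem~\ref{thm:main} and Corollary~\ref{cor:Scott} on four examples. The computations use the K\"unneth formula for $L^2$-Betti numbers \cite[Theorem 6.54]{Luc02}.

\begin{enumerate}
\item \emph{Proper subgroups attain equality.} Consider the automorphism $x\mapsto x$, $y\mapsto yx$ of $F_2$. Its periodic subgroup contains $x$ and $yxy^{-1}$ but not $y$, so it is a proper subgroup of rank two. The product of $d$ copies of this automorphism acts on $G=F_2^d$, and its periodic subgroup has $\bt_d=1=\bt_d(G)$.

\item \emph{The bound fails below the top dimension.} Let $G=F_2\times\Z^2$. Let $\varphi$ be the identity on $F_2$ and a hyperbolic matrix on $\Z^2$. Then $\Per(\varphi)=F_2$ has $\bt_1=1$, whereas all $L^2$-Betti numbers of $G$ vanish.

\item \emph{The equalizer cannot replace $\Fin(S)$.} For $n\ge3$, take the product of $d$ copies of the pair of Lei and Zhang \cite{LZ26}. This gives two monomorphisms $F_n^d\to F_2^d$ whose equalizer has
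\[
 \bt_d\ge(2n-3)^d>(n-1)^d=\bt_d(F_n^d).
\]

\item \emph{With torsion, $\Fix$ cannot replace $\Per$.} The group $G=F_2\times\Z/3$ has $\cdq G=1$ and $\bt_1(G)=1/3$. Inverting the second factor gives an automorphism with fixed subgroup $F_2$.
\end{enumerate}

The subgroups $\Fix(\varphi)$ and $\Per(\varphi)$ coincide in many cases, for instance when $\varphi$ preserves a total order on $G$. For torsion-free groups in general, we leave open the case of finite order.

\begin{ques}
Let $G$ have integral cohomological dimension at most $d$, and let $\varphi$ be an automorphism of finite order. Is $\bt_d(\Fix(\varphi))\le\bt_d(G)$?
\end{ques}

For $G=F_n$ and $d=1$, the answer is yes by the Dyer--Scott theorem.

\end{document}
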